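\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\bC{\mathbf C}\def\bQ{\mathbf Q}\def\bZ{\mathbf Z}\def\bR{\mathbf R}
\def\bF{\mathbf F}\def\bD{\mathbf D}\def\bP{\mathbf P}\def\bc{\mathbf c}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cR{\mathcal R}\def\cL{\mathcal L}
\def\cB{\mathcal B}\def\cV{\mathcal V}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newtheorem*{theo*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Optimal bounds for algebraic points on meromorphic curves}
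\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric Schneider--Lang theorem of M.~Herblot bounds a weighted number of algebraic points on a complex or $p$-adic curve of order $\rho$ by $\frac r{r-1}\rho$, where $r$ is the dimension of the Zariski closure of the curve. We replace this bound by $\rho$ when the Taylor expansions are taken with respect to one rational derivation, as they are in the classical theorem. In particular the classical bound $(\rho_1+\rho_2)[K:\bQ]$ becomes $\max(\rho_1,\rho_2)[K:\bQ]$. For expansions in arbitrary local parameters, we replace $r$ by the dimension of the Zariski closure of all the jets of the curve. Both bounds are attained.
\end{abstract}

\section*{Introduction}

Let $K\subset\bC$ be a number field and let $K[f_1,\dots,f_n]$ be a ring of meromorphic functions on $\bC$ which is stable under differentiation. Suppose that $f_1$ and $f_2$ are algebraically independent, of orders $\rho_1$ and $\rho_2$. By the Schneider--Lang theorem, there are at most $(\rho_1+\rho_2)[K:\bQ]$ points where all the $f_i$ have values in $K$; see \cite[\S4]{W26} for a recent account.

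Herblot \cite[Theorem 6.1]{H} proved a geometric version for a map of order $\rho$ from a complex or $p$-adic affine curve to a projective variety. If the image has a Zariski closure of dimension $r\ge2$, and if its germs at points of degrees $d_j$ are $\alpha_j$-arithmetic, then
\[\sum_j\frac1{\alpha_jd_j}\le\frac r{r-1}\,\rho .\]
This extends results of D.~Bertrand \cite{B1,B2}. C.~Gasbarri \cite{Ga} obtained inequalities of the same kind on parabolic Riemann surfaces. The subject of this article is the factor $\frac r{r-1}$.

We measure the arithmetic of a germ by the \emph{type} of its Taylor series (Definition~\ref{type}). Roughly, type $\alpha$ means that the denominators grow at most like $n!^\alpha$. Solutions of polynomial differential equations have type $1$, and the $\alpha$-analytic germs of \cite{Ga,H} have type $\alpha$. For smooth germs which converge at all places, the condition lies between $\alpha$-analyticity and $\alpha$-arithmeticity.

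Fix a place $p_0\le\infty$ of $\bQ$, a smooth connected projective curve $M$ over $\bC_{p_0}$, and an affine open subset $M_0=M\setminus T$.

\begin{theo*}
Let $X$ be a projective variety over $\bQ$. Let $\Theta:M_0\to X(\bC_{p_0})$ be holomorphic of order at most $\rho$, with image having a Zariski closure of dimension $r\ge2$. Let $w_1,\dots,w_m$ be distinct points of $M_0$ and let $t_j$ be a formal local parameter at $w_j$. Assume that affine coordinates of $\Theta$ expand at $w_j$ into a family of type $\alpha_j$ in $K_j[[t_j]]$, where $K_j\subset\bC_{p_0}$ is a number field. Let $d_j=[K_j:\bQ]$, let $e_j$ be the degree over $\bQ_{p_0}$ of the closure of $K_j$, and set
\[\Sigma=\sum_{j=1}^m\frac{e_j}{\alpha_jd_j}.\]
\begin{enumerate}
\item[(a)] Let $x$ be a non-constant coordinate of $\Theta$. Let $s\in[r,\infty]$ be the transcendence degree of the field generated over $\bQ$ by the coordinates and all their derivatives with respect to $x$. Then $\Sigma\le\frac s{s-1}\rho$, the factor being $1$ if $s=\infty$.
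\item[(b)] If there is a rational $1$-form $\omega$ on $M$ with $dt_j=\omega$ for all $j$, then
\[\Sigma\le\rho .\]
\item[(c)] Let $p_0=\infty$. Equality occurs in \textup{(a)} for every finite $s\ge2$. It occurs in \textup{(b)} for any prescribed $\alpha_j>0$ and any prescribed fields $K_j$ which are all real or all non-real.
\end{enumerate}
\end{theo*}

Taking $M_0=\bC$ and $\omega=dz$, with $\Theta=(f_1,f_2)$ or $\Theta=(f,f')$, gives the following statements.

\begin{cor*}
In the classical Schneider--Lang theorem, the number of points is at most $\max(\rho_1,\rho_2)[K:\bQ]$, and at most half of this if $K\not\subset\bR$. If $f$ is meromorphic of order $\rho$ on $\bC$, and $f$, $f'$ are algebraically independent, then there are at most $\rho$ complex numbers at which $f$ and all its derivatives are rational integers.
\end{cor*}

To our knowledge, the constant $1$ was previously available only when one of the functions has order zero. That function is usually $z$, so that the points themselves must be algebraic. This is the setting of the theorems of E.~G.~Straus \cite{St} and G.~V.~Chudnovsky \cite{Ch}; see the survey in \cite{BW}. The examples for (a) have $r=s$ and satisfy Herblot's hypotheses. Thus her factor $\frac r{r-1}$ cannot be lowered without a further assumption, such as the one in (b).

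\bigskip
The factor $\frac r{r-1}$ appears because there are only about $D^r$ auxiliary functions of degree $D$. To obtain more of them with the same growth, we combine products of translates $g_1(z+c_1t)\cdots g_D(z+c_Dt)$ with coefficients in $\bQ[[t]]$, and keep the leading coefficient in $t$. If $\Sigma>\rho$, an interpolation determinant shows that this yields few functions. The main step is to deduce that the flow of the derivation is then rational. The curve is therefore a one-parameter subgroup of an algebraic group, and a theorem of Lang applies.

The Schwarz lemma and the use of different derivation speeds at different points are taken from \cite{H}. Interpolation determinants are due to M.~Laurent \cite{La}. The study of the flow borrows Painlev\'e's rescaling method, Gonchar's continuation by rapid rational approximation \cite{Go}, and the use of Hankel and Toeplitz minors in rationality criteria such as Cantor's \cite{Ca}.

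Sections~\ref{s1} and~\ref{s2} contain the arithmetic and analytic preliminaries, and Section~\ref{s3} the determinant estimate. Sections~\ref{s4} and~\ref{s5}, which have their own notation, prove the rationality of the flow. The theorem is proved in Section~\ref{s6}.

\bigskip
We write $\bQ_\infty=\bR$ and $\bC_\infty=\bC$. For a number field $K$, the symbol $\sum^*$ denotes $[K:\bQ]^{-1}$ times the sum over all $p\le\infty$ and all embeddings $\sigma:K\to\bC_p$. Thus $\sum^*\log|x|_\sigma=0$ for $x\in K^\times$. Vectors and matrices carry the maximum norm. The letter $C$ denotes positive constants which may change from line to line.

\section{Formal series of type $\alpha$}\label{s1}

\begin{definition}\label{type}
For a finite family of series $g_i=\sum_lg_{i,l}t^l\in K[[t]]$, put
\[\lambda_\sigma(n)=\max_i\max_{1\le l\le n}\frac1l\log^+|g_{i,l}|_\sigma .\]
The family has \emph{type $\alpha$} if $\sum^*\lambda_\sigma(n)\le(\alpha+o(1))\log n$ as $n\to\infty$.
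\end{definition}

\begin{lemma}\label{stable}
Consider the field generated over $K(t)$ by a family of type $\alpha$ and all its derivatives. Every finite family of power series in this field has type $\alpha$.
\end{lemma}

\begin{proof}
Let $\gamma_\sigma$ denote constants which vanish for almost all $\sigma$. Adjoining a polynomial, a sum, a product or the inverse of a unit increases $\lambda_\sigma(n)$ by at most $\gamma_\sigma$. After adjoining $g'$, or $g/t$ when $g(0)=0$, the new value is at most $(1+1/i)\lambda_\sigma(n+1)+2\lambda_\sigma(i)+\gamma_\sigma$, for any fixed $i\ge1$. So these operations preserve the type, and finitely many of them produce any given series in the field.
\end{proof}

\begin{lemma}\label{examples}
\begin{enumerate}
\item An $\alpha$-analytic germ of curve has a parametrization of type $\alpha$.
\item Let $\mathcal A\subset K[[t]]$ be a finitely generated ring stable under $\delta=d/dt$. Its generators have type $1$. If $\delta^p\mathcal A\subset p\mathcal A$ for a set of primes of natural density $\beta$, they have type $1-\beta$.
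\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the series converge at every place, so any finite set of places contributes $O(1)$. Recall that $\sum_{p\le n}\frac{\log p}{p-1}\sim\log n$.

In the first case, let $a>\alpha$. By \cite[Section 1]{H} there is a parametrization with $|g_{i,l}|_\sigma\le C_\sigma^l|l!|_\sigma^{-a}$ for almost all $\sigma$, where $C_\sigma\ge1$ and $\sum^*\log C_\sigma<\infty$. It has type $a$. Composition and reversion of series preserve the bounds $\lambda_\sigma(n)$ at almost all places, as one sees by rescaling the variable. Hence the parametrization by a fixed coordinate has type $a$ for every $a>\alpha$.

In the second case $g_{i,l}=(\delta^lg_i)(0)/l!$. So for almost all $p$ we have $\lambda_\sigma(n)\le\frac{\log p}{p-1}$, and $\lambda_\sigma(n)=0$ if $p>n$. If moreover $\delta^p\mathcal A\subset p\mathcal A$, then $p^{\lfloor l/p\rfloor}$ divides $\delta^lg_i$. This gives $\lambda_\sigma(n)\le\frac{\log p}{p(p-1)}$, which is summable.
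\end{proof}

\section{Order of growth}\label{s2}

Let $u_\tau$ be a local parameter at $\tau\in T$, and let $\rho_\tau\ge0$. Denote by $\cR$ the ring of holomorphic functions $g$ on $M_0$ such that $\log^+|g|=O(|u_\tau|^{-\rho_\tau-\varepsilon})$ near each $\tau$, for every $\varepsilon>0$.

\begin{definition}
The map $\Theta$ has \emph{order at most $\rho$} if its coordinates lie in the fraction field of $\cR$, for some choice of the $\rho_\tau$ with $\sum\rho_\tau\le\rho$.
\end{definition}

A map of order at most $\rho$ in the sense of \cite[Section 5]{H} has this property. We may enlarge $T$ by points with $\rho_\tau=0$. By Cauchy's inequality, $\cR$ is stable under every rational vector field which is regular on $M_0$.

\begin{lemma}\label{schwarz}
Let $\rho'>\rho$, and let $\beta_1,\dots,\beta_m$ be positive rational numbers with sum $1$. There are subsets $\Omega_x\subset M_0$, for $x$ in a dense subset of $[2,\infty)$, with the following properties.
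\begin{enumerate}
\item Let $g\in\cR$. Let $u$ be a rational function and $\partial$ a rational vector field, both regular on $M_0$. Then, on $\Omega_x$ and for all $b\ge0$,
\[|u|\le x^C,\qquad|\partial^bg/b!|\le e^{Cx}((b+1)x)^{Cb}.\]
\item Let $g$ be holomorphic on $M_0$ and vanish to order at least $\beta_jk$ at each $w_j$. If $n=\beta_jk$ is an integer, the coefficient of $t_j^n$ in $g$ has absolute value at most $C^{k+1}x^{C-k/\rho'}\max_{\Omega_x}|g|$. Here $C$ does not depend on $g$, $k$ or $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose rational numbers $\mu_\tau>\rho_\tau/\rho'$ with $\sum\mu_\tau<1$. By Riemann--Roch, for a large and sufficiently divisible integer $a$, there is a rational function $\Xi$ with polar divisor $\sum a\beta_j[w_j]$ and with a zero of order at least $a\mu_\tau$ at each $\tau$. Put $\Omega_x=\{|\Xi|\ge x^{-a/\rho'}\}$ whenever $x^{a/\rho'}\in|\bC_{p_0}|$. Near $\tau$ we have $|u_\tau|^{-1}\le Cx^{1/(\rho'\mu_\tau)}$ on $\Omega_x$. The first assertion follows by applying Cauchy's inequality $b$ times, with radii of size $b^{-1}x^{-C}$.

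For the second, $g\,\Xi^{\lfloor k/a\rfloor}$ is holomorphic on $\Omega_x$. Its maximum is attained where $|\Xi|=x^{-a/\rho'}$; for finite $p_0$ see \cite[Proposition B.11]{BC}. Hence $|g|\le x^{(a-k)/\rho'}\max_{\Omega_x}|g|$ on a fixed disc about $w_j$ where $|\Xi|\ge1$. Now use Cauchy's inequality. Since $g$ vanishes to order at least $n$, passing from an analytic parameter to $t_j$ costs only a factor $C^n$.
\end{proof}

\section{Interpolation determinants and translates}\label{s3}

\subsection{Modules of translates}

Let $(\cK,\partial)$ be a differential field of characteristic zero. The map
\[g\longmapsto g\tr t=\sum_{b\ge0}\partial^bg\,\frac{t^b}{b!}\in\cK[[t]]\]
is a ring homomorphism. Let $E\subset\cK$ be a finite-dimensional $\bQ$-subspace and $\bc=(c_1,\dots,c_D)$ a tuple of integers. Denote by $\cM(E,\bc)$ the $\bQ[[t]]$-module generated by the products $g_1\tr{c_1t}\cdots g_D\tr{c_Dt}$ with $g_l\in E$.

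For a finitely generated $\bQ[[t]]$-module $\cM\subset\cK[[t]]$ and an integer $W\ge1$, put
\[G_W(\cM)=\{g\in\cK:\ gt^{W-1}\in\cM+t^W\cK[[t]]\},\qquad\mu_W(\cM)=\dim_\bQ G_W(\cM).\]
Both increase with $\cM$ and with $W$. The image of $\cM$ modulo $t^W$ is a direct sum of cyclic modules, and its socle is $t^{W-1}G_W(\cM)$. So $N=\mu_W(\cM)$ is the minimal number of generators of this image. If $F_1,\dots,F_N\in\cM$ generate the image, there is a matrix $U$ over $\bQ[[t]]$ with $\det U(0)=1$ such that
\begin{equation}\label{smith}
(F_1,\dots,F_N)\,U=\bigl(t^{b_a}(\Gamma_a+O(t))\bigr)_{1\le a\le N},
\end{equation}
where $b_a<W$ and $\Gamma_1,\dots,\Gamma_N$ is a basis of $G_W(\cM)$.

\subsection{The main estimate}

In the rest of this section, $\cK$ is a subfield of the fraction field of $\cR$, of transcendence degree at least $2$ over $\bQ$. We assume that its expansions at $w_j$ lie in $K_j((t_j))$, and that every finite family regular at $w_j$ has type $\alpha_j$. Either $\partial=0$, or $dt_j=\omega$ for all $j$ and $\cK$ is stable under $\partial g=dg/\omega$. In the second case we add the zeros and poles of $\omega$ to $T$.

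\begin{prop}\label{main}
Let $\kappa>1$ and assume $\Sigma>\frac\kappa{\kappa-1}\rho$. Let $E\subset\cK$ be finite-dimensional, and let $u\in\cK$ be a rational function on $M$ without poles at the $w_j$. There is a constant $C_0$ such that
\[\mu_W\Bigl(\sum_{0\le i<W}u^i\cM(E,\bc)\Bigr)\le C_0\max(D^\kappa,W)\]
for all $D,W\ge1$ and all $\bc\in\{0,\dots,W^2\}^D$.
\end{prop}

\begin{proof}
Multiplying $E$ by an element of $\cK^\times$ multiplies the module by a unit of $\cK[[t]]$ and does not change $\mu_W$. Using factors $1/(g-n)$ with $g\in E$ and $n\in\bZ$, we may thus assume that $E$ is regular at all the $w_j$. Add the poles of $u$ to $T$. Choose a non-zero $h\in\cR$ with $hE\subset\cR$. After multiplying it by a rational function given by Riemann--Roch, we may assume $h(w_j)\ne0$ for all $j$.

Choose $\rho'>\rho$ and rational numbers $\alpha_j'>\alpha_j$ such that $\Sigma'=\sum e_j/(\alpha'_jd_j)$ exceeds $\frac\kappa{\kappa-1}\rho'$. Put $\beta_j=e_j/(\alpha_j'd_j\Sigma')$. Let $N$ be the number to be bounded, and suppose $N\ge\max(D^\kappa,W)$. In \eqref{smith} take the $F_a$ among the products $u^i\prod g_l\tr{c_lt}$, with the $g_l$ in a fixed basis of $E$.

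\emph{The determinant.} Let $K$ be a Galois number field containing all the $K_j$. For an embedding $\iota:K_j\to K$ and $n\ge0$, consider the linear form which applies $\iota$ to the coefficient of $t_j^n$. Order these forms by increasing \emph{index} $n/\beta_j$. They separate the elements of $G_W\otimes_\bQ K$. Retain each form whose restriction to this space is independent of the earlier ones. We get forms $\Lambda_1,\dots,\Lambda_N$, with data $(j_i,\iota_i,n_i)$ and indices $k_i\ge i/C-1$, such that
\[\Delta=\det(\Lambda_i\Gamma_a)\in K^\times .\]
By \eqref{smith}, $\Delta$ is the coefficient of $t^{b_1+\dots+b_N}$ in $\det(\Lambda_iF_a)$. This remains true if the entries are truncated modulo $t^W$. So if the coefficients of the truncated $i$-th row are bounded by $Y_{i,\sigma}$ at $\sigma$, then
\begin{equation}\label{hadamard}
|\Delta|_\sigma\le N!\,W^N\prod_iY_{i,\sigma},
\end{equation}
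where the factor $N!\,W^N$ is omitted at finite places. Put
\[k_i^*=\max(k_i,N),\qquad L_i=\log k_i^*,\qquad\epsilon_i=k_i^*+WL_i .\]

\emph{Arithmetic bounds.} The expansion of $g\tr{ct}$ at $w_j$ is $g(t_j+ct)$, or $g(t_j)$ if $\partial=0$. Let $\lambda_\sigma$ refer to the image under $\iota_i$ of the expansions of $u$ and of the basis of $E$, and let $\gamma_\sigma$ be the largest $\log^+|\cdot|_\sigma$ of their constant terms. At finite places we may take
\[\log Y_{i,\sigma}=(D+W)\gamma_\sigma+(n_i+W)\lambda_\sigma(n_i+W).\]
At Archimedean places we multiply $Y_{i,\sigma}$ by $2^{D+W}4^{n_i}(4W^2)^W$, which bounds the relevant coefficients of $(1-t_j)^{-W}\prod_l(1-t_j-c_lt)^{-1}$. Thus $Y_{i,\sigma}\ge1$ and
\begin{equation}\label{arith}
\ssum\log Y_{i,\sigma}\le\alpha'_{j_i}\beta_{j_i}k_iL_i+O(\epsilon_i).
\end{equation}

\emph{Analytic bounds.} Fix $\sigma:K\to\bC_{p_0}$. Call the $i$-th row \emph{analytic} if $\sigma\iota_i$ is the restriction of an isometric automorphism $\gamma$ of $\bC_{p_0}$. A given row is analytic for a proportion $e_{j_i}/d_{j_i}$ of these $\sigma$. We replace the analytic rows of $(\sigma\Lambda_i\Gamma_a)$ one at a time, from the last to the first.

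Let $y_a$ be the cofactors of row $i$ in the current matrix. The earlier rows are still unchanged. So, by the choice of the forms, $\sum y_a\,\sigma\Lambda(\Gamma_a)=0$ for every form $\Lambda$ of index less than $k_i$. On each $K_j$ the map $\gamma$ equals $\sigma\iota$ for some $\iota$. Therefore
\[g=h^D\sum_a\gamma^{-1}(y_a)\Gamma_a\]
vanishes to order at least $\beta_jk_i$ at each $w_j$. It is holomorphic on $M_0$ by \eqref{smith}, because the series $HF_a$, with $H=\prod_lh\tr{c_lt}$, have coefficients in $\cR$. Its coefficient of order $n_i$ at $w_{j_i}$ is $h(w_{j_i})^D$ times the image under $\gamma^{-1}$ of the current determinant.

Apply Lemma~\ref{schwarz} with $k_i^*/D\le x\le3k_i^*/D$, so that $\log x\ge(1-1/\kappa)L_i$. We find $z\in\Omega_x$ such that the absolute value of the current determinant is at most
\[\exp\Bigl(-\frac{1-1/\kappa}{\rho'}k_iL_i+O(\epsilon_i)\Bigr)\]
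times that of the determinant with row $i$ replaced by $\gamma((h^D\Gamma_a)(z))$.

The bound \eqref{hadamard} applies to the final determinant, if for each new row we use the series $\gamma((HF_a)(z))$. By the first part of Lemma~\ref{schwarz}, the coefficients of order less than $W$ of these series are $e^{O(\epsilon_i)}$.

\emph{Conclusion.} The product formula and \eqref{arith} now give
\[\sum_i\frac{e_{j_i}}{d_{j_i}}\Bigl(\frac{1-1/\kappa}{\rho'}-\frac1{\Sigma'}\Bigr)k_iL_i\le C\sum_i\epsilon_i .\]
The factor in parentheses is a positive constant. For large $N$ we have $\sum k_i\ge N^2/C$, and hence $\sum k_i^*L_i\le C\sum k_iL_i$. Also $\epsilon_i\le(1/\log N+W/N)k_i^*L_i$. So $1\le C(1/\log N+W/N)$, which implies $N\le C_0W$.
\end{proof}

\begin{cor}\label{easy}
If $\Sigma>\frac\kappa{\kappa-1}\rho$, then $\cK$ has transcendence degree at most $\kappa$. Moreover it contains no non-constant rational function on $M$ which is regular at the $w_j$.
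\end{cor}

\begin{proof}
Take $\bc=0$. If $E$ contains $1$ and $\nu$ algebraically independent elements, the choice $u=W=1$ gives $\binom{D+\nu}\nu\le C_0D^\kappa$, so $\nu\le\kappa$. If $u$ is non-constant, let $E$ contain $1$ and an element transcendental over $\bQ(u)$. Then $W(D+1)\le C_0\max(D^\kappa,W)$, which fails for $D\ge C_0$ and $W\ge D^\kappa$.
\end{proof}

\begin{definition}
A differential field $\cK$, finitely generated as a field over $\bQ$, is \emph{sparse} if for every finite-dimensional $E\subset\cK$ there is $\theta>0$ such that
\[\mu_W(\cM(E,\bc))\le W^{1-\theta}\]
for all large $W$, all $D\le W^\theta$ and all $\bc\in\{0,\dots,W^2\}^D$.
\end{definition}

\begin{cor}\label{sparse}
If $\Sigma>\rho$ and $\cK$ is finitely generated, then $\cK$ is sparse.
\end{cor}

\begin{proof}
We use the argument of Freiman's lemma on sumsets. Choose $\kappa$ as in Proposition~\ref{main}. Local coordinates at a closed point of a smooth model of $\cK$ define a lexicographic valuation $\cK^\times\to\bZ^\nu$, with $\nu\ge2$, whose residue field is a number field. Enlarge $E$ so that it contains $1$ and these coordinates. Let $S$ be the set of valuations of the non-zero elements of $G=G_W(\cM(E,\bc))$. Then $\dim G\le C|S|$, and $S$ is not contained in a line.

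Project $S$ injectively onto a non-collinear subset of a plane, and triangulate the convex hull with all these points as vertices. There are at least $|S|-2$ triangles. The $q$-th dilate of each has in its interior $\binom{q-1}2$ sums of $q$ vertices. Hence the products of $q$ elements of $G$ span a space of dimension at least $\binom{q-1}2(|S|-2)$. They lie in $G_{qW}(\cM(E,\bc'))$, where $\bc'$ is $\bc$ repeated $q$ times. For $q=\lfloor W^{1/(2\kappa)}\rfloor$ and $D\le W^{1/(2\kappa)}$, Proposition~\ref{main} bounds this dimension by $C_0qW$. So $\dim G\le CW/q$, and $\theta=1/(3\kappa)$ is suitable.
\end{proof}

\section{Sparse differential fields}\label{s4}

This section and the next are devoted to the following result.

\begin{theo}\label{flow}
If $\cK$ is sparse, then $g\tr t$ belongs to the compositum $\cK\cdot\bQ((t))\subset\cK((t))$ for every $g\in\cK$.
\end{theo}

Choose a smooth affine model $Y=\operatorname{Spec}A$ of $\cK$ such that $\partial A\subset A$ and $\Omega^1_{A/\bQ}$ has a basis $df_1,\dots,df_\nu$. Normalize a projective closure of $Y$, and let $B$ be a large multiple of the hyperplane section at infinity. Then $A$ is the union of the spaces $A_d=H^0(dB)$, and $A_d$ is spanned by the products of $d$ elements of $A_1$. We may complete $f_1,\dots,f_\nu$ to a basis $f=(f_1,\dots,f_n)$ of $A_1$. Write $\partial f=\bP(f)$ with $\bP$ polynomial.

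Let $\deg g$ be the least $d$ with $g\in A_d$, and let $\cV$ be the finite set of valuations attached to the components of $B$. The dimension of $A_d$ is asymptotic to a positive multiple of $d^\nu$. Since principal divisors have degree zero,
\begin{equation}\label{degree}
|v(g)|\le Cd\qquad(v\in\cV,\ 0\ne g\in A_d).
\end{equation}
In particular, if $g\in A$ is a root of a non-zero polynomial with coefficients in $A_d$, then $\deg g\le Cd$.

\subsection{Rational approximations of the flow}

\begin{lemma}\label{good}
There are $\varepsilon>0$ and pairs $(d,W)$, with $d$ arbitrarily large and $W\ge d^{1+\varepsilon}$, for which one can find $Q,P_1,\dots,P_n\in A_d[t]$ with $Q(0)\ne0$ and $Qf_i\tr t\equiv P_i\pmod{t^W}$ for all $i$.
\end{lemma}

\begin{proof}
Put $V(0,W)=\bQ$. Define $V(D+1,W)$ to be $G_W$ of the module generated by the $g\,f_i\tr t$ with $g\in V(D,W)$. By induction these spaces increase with $D$ and $W$, and
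\[V(D,W)V(D',W)\subset V(D+D',W),\qquad V(D,W)\subset A_{CDW}.\]

We first claim that, if $\dim V(D,W)\ge N$, then
\begin{equation}\label{line}
\mu_{2DW}(\cM(A_1,\bc))\ge N/2\quad\text{for some }\bc\in\{0,\dots,NDW\}^D .
\end{equation}
By induction on $D$, each non-zero $g\in V(D,W)$ gives the lexicographically least term $g\,(t_1\cdots t_D)^{W-1}$ of a $\bQ[t_1,\dots,t_D]$-linear combination of products $f_{i_1}\tr{t_1}\cdots f_{i_D}\tr{t_D}$. Take $N$ independent elements $g$ and dual linear forms $\Lambda_i:\cK\to\bQ$. By multilinearity there are $N$ such products $F_a$ for which $\det(\Lambda_iF_a)$ has a non-zero homogeneous component of degree less than $NDW$. Choose $\bc$ where this component does not vanish, and put $t_l=c_lt$. If \eqref{line} failed, an invertible change of columns would make more than $N/2$ of them divisible by $t^{2DW}$. This is impossible, and the claim follows.

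Suppose the lemma is false. Fix $\varepsilon>0$, let $d$ be large, and put $W=\lceil d^{1+\varepsilon}\rceil$. For some $i$ there is no congruence $Qf_i\tr t\equiv P\pmod{t^W}$ with $P,Q\in A_d[t]$ and $Q(0)\ne0$, since otherwise we could multiply the $n$ denominators. Hence $\dim V(D+1,W)\ge2\dim V(D,W)$ as long as $V(D,W)\subset A_d$. This can last only $C\log d$ steps. So there exists
\[g\in V(\lceil C\log d\rceil,\lceil d^{1+\varepsilon}\rceil)\quad\text{with}\quad d<\deg g\le d^{1+2\varepsilon}.\]

Let $\theta$ correspond to $E=A_1$. Choose an integer $J\ge1$ with $(J+4)\theta>4$, and take $\varepsilon=1/(5J^2)$. For a large integer $q$ and $1\le j\le J$, let $g_j$ be the element just found for $d=\lceil q^{j(1+1/J)}\rceil$. The monomials in $g_1,\dots,g_{j-1}$ with exponents less than $q$ have degree $o(\deg g_j)$. By the consequence of \eqref{degree}, the $q^J$ monomials in $g_1,\dots,g_J$ with exponents less than $q$ are linearly independent. They lie in $V(D,q^{J+2})$ with $D=O(q\log q)$. Now \eqref{line} and sparseness give $q^J/2\le q^{(J+4)(1-\theta)}$, a contradiction.
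\end{proof}

The polynomial $Q(0)$ may be very small at a given point of $Y$. The next lemma removes this difficulty, and also approximates the solutions of the variational equation. Let $\partial_l=\partial/\partial f_l$ act on the coefficients of series, and put
\[\Phi=\bigl(\partial_l(f_i\tr t)\bigr)_{i,l\le\nu},\qquad\Psi=\Phi^{-1}.\]
These matrices have entries in $A[[t]]$, because $\Phi(0)=I$. Write $(\partial_l\partial f_i)_{i,l\le\nu}=\mathbf J(f)$ with $\mathbf J$ polynomial. The chain rule gives
\begin{equation}\label{var}
\Psi'=-\Psi\,\mathbf J(f\tr t).
\end{equation}
Let $Z$ be the list of the entries of $f\tr t$, $\Phi$ and $\Psi$. From now until the end of Section~\ref{s5}, all absolute values are ultrametric and trivial on $\bQ$. Note that $|f(x)|\ge1$ at every point $x$, since $1\in A_1$.

\begin{lemma}\label{transfer}
There are $\varepsilon>0$ and pairs $(d,W)$, called \emph{admissible}, with $d$ arbitrarily large and $W\ge d^{1+\varepsilon}$, which have the following property. For every valued field $\bF$, with valuation ring $\bF^\circ$, and every $x\in Y(\bF)$, there are $Q,P_z\in\bF^\circ[t]$ such that
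\[|Q(0)|\ge|f(x)|^{-d},\qquad Q\,z(x)\equiv P_z\pmod{t^W}\quad(z\in Z).\]
\end{lemma}

\begin{proof}
Take $(d,W)$ from Lemma~\ref{good}. Apply the $\partial_l$ to the fractions $P_i/Q$ and use Cramer's rule. This shows that each $z\in Z$ satisfies a congruence as in that lemma, with $Cd$ in place of $d$.

Fix $z$ and $x$. Let $o_j(x)$ be the least value of $-\log|Q(0)|$ among the $Q\in\bF^\circ[t]$ for which $Qz(x)$ is integral modulo $t^j$. It increases with $j$. Multiplication by $z$ modulo $t^W$ is given by a Toeplitz matrix with entries in $A$. Consider the lattice of those $Q\in\bF^\circ[t]/(t^W)$ for which $Qz(x)$ is integral. We compute its index in two ways, from the filtration by powers of $t$ and from elementary divisors. This gives
\[\sum_{j=1}^Wo_j(x)=\log\max_\Delta|\Delta(x)|,\]
where $\Delta$ runs over the minors of all sizes of the Toeplitz matrix, the empty minor being $1$.

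At the generic point, valued by $v\in\cV$, the congruence and \eqref{degree} give $o_W\le Cd$. Hence all the minors belong to $A_{CdW}$. At an arbitrary $x$ the sum is therefore at most $CdW\log|f(x)|$, and so $o_{\lceil W/2\rceil}(x)\le Cd\log|f(x)|$. Multiply the denominators found for the various $z$, replace $(d,W)$ by $(Cd,\lceil W/2\rceil)$, and decrease $\varepsilon$.
\end{proof}

\subsection{A bound for exponents}

\begin{lemma}\label{exponent}
For each $g\in A$ there is a constant $C_g$ with the following property. Let $A$ be mapped to a valued field in which $g\ne0$, and let $|\eta|<1$. If the series $g\tr{\eta\zeta}/g$ in the variable $\zeta$ is integral and reduces to $(1+\zeta)^\beta$, with $\beta\in\bZ$, then $|\beta|\le C_g$.
\end{lemma}

\begin{proof}
For the $N=\binom{2q}q$ subsets $I\subset\{1,\dots,2q\}$ with $q$ elements, put $\psi_I=\prod_{l\in I}(1+l\zeta)^\beta$. Their Wronskian has the form
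\[p(\zeta,\beta)\prod_I\psi_I\prod_{l\le2q}(1+l\zeta)^{-N(N-1)/2},\]
where $p$ is a polynomial over $\bZ$ of degree at most $qN^2$ in $\zeta$. For irrational $\beta$ the $\psi_I$ have distinct monodromy characters, so $p\ne0$. Hence, for all but finitely many integers $\beta$, the $N$ vanishing orders at $0$ which occur in their span have sum at most $(q+1)N^2$. At least $N/2$ of the $\psi_I$ are then independent modulo $\zeta^W$, where $W=2(q+1)N+1$.

Consider a relation modulo $t^W$ between the corresponding products $\prod_{l\in I}g\tr{lt}$, with coefficients $a_I\in\bQ[t]$. Put $t=\eta\zeta$, divide by $g^q$ and reduce. We get $\sum a_I(0)\psi_I\equiv0\pmod{\zeta^W}$, so all the $a_I(0)$ vanish. Thus $\mu_W\ge N/2$ for $E=\bQ+\bQ g$ and $\bc=(1,\dots,2q)$. This contradicts sparseness if $q$ was chosen large enough in terms of $g$.
\end{proof}

\section{The flow along a boundary divisor}\label{s5}

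Fix $v\in\cV$, and let $\bF_0=k((\pi))$ be the completion of $\cK$, with $|\pi|=e^{-1}$. Let $\bF\supset\bF_0$ be complete and algebraically closed, with $|\bF^\times|=\bR_{>0}$. The vector $\varphi=f\tr t\in\bF_0[[t]]^n$ converges near $0$ and satisfies $\varphi'=\bP(\varphi)$. We shall show that it is meromorphic on $|t|<1$ with finitely many poles.

A \emph{disc} of \emph{depth} $\ell>0$ is a set $y=\bD(a,\ell)=\{|t-a|\le e^{-\ell}\}$ with $|a|<1$. The discs form a tree, in which length is measured by the depth. Let $|\cdot|_y$ be the Gauss norm of $y$, and $\mathcal H(y)$ the completion of $\bF(t)$ for this norm. For a non-zero rational function $F$, the function $\log|F|_y$ is continuous and piecewise linear along paths. Inside a linear piece, $F$ has a \emph{dominant monomial} $c(t-a)^\beta$, meaning that $|F-c(t-a)^\beta|_y<|F|_y$. We call $\beta$ the \emph{slope}.

We use three elementary facts about a function $F$ meromorphic on a disc $y$ of depth $\ell$.
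\begin{itemize}
\item[(F1)] We have $|F'|_y\le e^\ell|F|_y$. Equality holds if the reduction of $F$ is non-constant, since the residue characteristic is zero.
\item[(F2)] If $F$ has at most $q$ poles in $y$, and $y'\subset y$ has depth $\ell'$, then $|F|_{y'}\le e^{q\ell'}|F|_y$. It suffices to count the poles in the open residue disc containing $y'$.
\item[(F3)] Let $F_-$ be the sum of the principal parts of $F$ in some of the residue discs of $y$. Then $|F_-|_{y'}\le|F|_y$ for every $y'$ which is not strictly contained in $y$.
\end{itemize}

\subsection{Continuation}

The \emph{window} $\cB(b,\ell,L)$ is the subtree of discs of depth at most $L\ell$ contained in $\bD(b,\ell/L)$. Fix generators of the ideal of $Y$ in the coordinates $f$. A vector $R$ of rational functions is a \emph{$w$-solution} on a window if these generators evaluated at $R$, and $R'-\bP(R)$, have norm at most $e^{-w}$ on the window.

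\begin{lemma}\label{shadow}
Fix $L\ge3$, and let $(d,W)$ be admissible and large in terms of $L$. Let $|b|<1$, $\ell\ge1$, and $x\in Y(\bF)$ with $|f(x)|\le e^{L\ell}$. Let $R$ be the vector of fractions $(P_z/Q)(t-b)$ which Lemma~\ref{transfer} attaches to the entries of $f\tr t$. Put $w=W\ell/(2L)$ and $\cB=\cB(b,\ell,L)$.
\begin{enumerate}
\item Each component of $R$ has at most $L^2d$ poles in $\bD(b,\ell/L)$, and $R$ is a $w$-solution on $\cB$.
\item If $R^*$ is a $w$-solution on $\cB$, and $|R^*-R|\le e^{-w}$ at one disc of $\cB$, then $|R^*-R|\le e^{-w/2}$ on all of $\cB$.
\item If the series $f\tr{t-b}(x)$ converges on $\bD(b,2\ell)$ with norm at most $e^{L\ell}$, then it differs from $R$ by at most $e^{-w}$ at $\bD(b,3\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $Q$ is integral and $|Q(0)|\ge e^{-dL\ell}$. By Jensen's formula, $Q(t-b)$ has at most $L^2d$ zeros in $\bD(b,\ell/L)$. By (F2), $|Q(t-b)|^{-1}\le e^{2L^3d\ell}=e^{o(w)}$ on $\cB$, where $o(w)$ refers to $W/d\to\infty$. Thus $R$, and the analogous approximations $\tilde\Phi$ and $\tilde\Psi$, are bounded by $e^{o(w)}$.

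Substitute these fractions in a fixed polynomial relation of differential order at most one satisfied by $Z$. The numerator is integral and divisible by $(t-b)^{W-1}$, so the relation holds up to $e^{-w}$ on $\cB$. This proves the first assertion. It also shows that \eqref{var} and $\Phi\Psi=I$ hold up to $e^{-w}$. For the third assertion, note that $Qz(x)-P_z$, evaluated at $t-b$, has norm at most $e^{(L-W)\ell}$ at $\bD(b,3\ell)$.

For the second, put $\xi=R^*-R$ and let $\xi^\circ$ consist of its first $\nu$ components. Follow a path from the given disc as long as $|\xi|\le e^{-w/2}$. For each fixed polynomial $g$, Taylor's formula on $Y\times Y$ gives
\[\Bigl|g(R^*)-g(R)-\sum_{l\le\nu}(\partial_lg)(R)\,\xi_l\Bigr|\le e^{-w+o(w)} .\]
Indeed the left side lies in the ideal generated by the equations of $Y$ at $R$ and $R^*$ and by the products $\xi_i\xi_l$. Apply this to the components of $\bP$ and use \eqref{var}. The vector $\eta=\tilde\Psi\xi^\circ$ then satisfies $|\eta'|\le e^{-w+o(w)}$.

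Wherever a component $\eta_i$ has non-zero slope, (F1) gives $|\eta_i|\le|\eta_i'|$. By continuity, $|\eta|\le e^{-w+o(w)}$ along the path. Multiplying by $\tilde\Phi$ gives the same bound for $\xi^\circ$, and Taylor's formula gives it for $\xi$. So $|\xi|$ never reaches $e^{-w/2}$.
\end{proof}

Choose $\ell_0\ge1$ such that $\varphi$ converges on $\bD(0,2\ell_0)$. Take $b=0$, let $x\in Y(\bF_0)$ be the generic point, and take a sequence of admissible pairs $(d^{(j)},W^{(j)})$ with $W^{(j)}$ increasing and $d^{(j)}\to\infty$. We obtain vectors $R^{(j)}\in\bF_0(t)^n$. By Lemma~\ref{shadow} they converge uniformly on each $\cB(0,\ell_0,L)$, and every window lies in one of these.

The limits $\varphi_y\in\mathcal H(y)^n$ lie on $Y$ and satisfy $\varphi_y'=\bP(\varphi_y)$. At $\bD(0,3\ell_0)$ the limit is the original series, and we keep the name $\varphi$ for the whole family. On a fixed window,
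\begin{equation}\label{rate}
|\varphi-R^{(j)}|\le e^{-W^{(j)}/C},\qquad R^{(j)}\text{ has }O(d^{(j)})\text{ poles}.
\end{equation}

Let $g\in A$. Near a disc where $g(\varphi)\ne0$, it is approximated by a rational function with relative error less than $1$. So it has dominant monomials $c(t-a)^\beta$. Lemma~\ref{exponent}, applied to $A\to\mathcal H(y)$ with $\eta=t-a$, shows that $|\beta|\le C_g$. Thus \emph{the slopes of $g(\varphi)$ are bounded on the whole tree}. In particular there is $C_1>0$ such that
\begin{equation}\label{upper}
|\varphi|_y\le e^{C_1(1+\ell)}\quad\text{for every disc $y$ of depth }\ell .
\end{equation}

\subsection{Singular points}

Call $y$ \emph{regular} if the components of $\varphi_y$ belong to the algebra $\mathcal O(y)\subset\mathcal H(y)$ of analytic functions on $y$. Otherwise call it \emph{singular}. If $y$ is regular and $y'\subset y$, then $\varphi_{y'}$ is the restriction of $\varphi_y$. This follows from \eqref{rate} and from (F2) applied to $R^{(j)}-\varphi_y$. Let $S$ be the closed set of points of $|t|<1$ which lie in no regular disc.

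\begin{lemma}\label{singular}
\begin{enumerate}
\item Every singular disc meets $S$, and $\varphi$ is analytic on every closed disc or annulus disjoint from $S$.
\item There is $c_1>0$ such that $|\varphi|_y\ge e^{c_1\ell}$ for every singular disc $y$ of depth $\ell$.
\item A disc contains only finitely many singular discs of a given depth. Hence it meets $S$ in a compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a closed disc or annulus is a union of regular discs of one common depth. By (F3) and \eqref{rate}, the principal parts of $R^{(j)}$ in these discs tend to zero uniformly. After subtracting them, we see that $\varphi$ is a uniform limit of analytic functions on the disc or annulus. So a singular disc contains singular discs of every greater depth, and it meets $S$ by completeness. The first assertion follows.

If $y$ is singular, use (F3) to write $\varphi_y=\varphi_++\varphi_-$, with $\varphi_+$ analytic on $y$ and polar part $\varphi_-\ne0$. Then $\varphi_-'$ is the polar part of $\bP(\varphi)-\bP(\varphi_+)$. By (F1),
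\[e^\ell|\varphi_-|_y\le|\varphi|_y^{\deg\bP}\,|\varphi_-|_y ,\]
which proves the second assertion.

Finally, choose $\ell'>\ell$ with $c_1\ell'>C_1(1+\ell)$. Choose $j$ such that $|\varphi-R^{(j)}|\le1$ in the given disc down to depth $\ell'$. By the first two assertions, \eqref{upper} and the maximum principle, each singular disc of depth $\ell$ contains a pole of $R^{(j)}$.
\end{proof}

Fix $L\ge\max(3,3C_1)$ with $c_1L>2C_1$. Let $(d,W)$ be a large admissible pair and let $\ell\ge1$. Every disc $\bD(b,\ell)$ contains a regular disc $\bD(b',2\ell)$. Apply Lemma~\ref{shadow} at $b'$, with $x=\varphi(b')$ and $R^*=R^{(j)}$, and let $j\to\infty$. We obtain a rational vector $R$, whose components have at most $L^2d$ poles in $\bD(b,\ell/L)$, such that
\begin{equation}\label{local}
|\varphi-R|\le e^{-W\ell/(4L)}\quad\text{on }\cB(b,\ell,L).
\end{equation}
The same pair $(d,W)$ serves for all $b$ and $\ell$.

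\begin{prop}\label{mero}
The vector $\varphi$ is meromorphic on $|t|<1$.
\end{prop}

\begin{proof}
Suppose that $S$ has an accumulation point. We shall find a Pad\'e denominator with zeros at too many different scales. Take a large admissible pair, and put
\[q=\lfloor W/(24L)\rfloor,\qquad N=\lfloor q/(2L^2d)\rfloor .\]
For $b\notin S$, call an interval $[2^i,2^{i+1})$, $i\ge0$, \emph{active} if it contains $-\log|a-b|$ for some $a\in S$. There are finitely many active intervals. By Lemma~\ref{singular} we can take $b\notin S$ so close to the accumulation point that there are at least $N$ of them. Let $\ell_1$ be the left endpoint of the $N$-th one, counted from the right.

For each component $\phi$ of $\varphi$, choose polynomials $P$ and $Q\ne0$ in $t-b$, of degree at most $q$, with $Q\phi-P=O((t-b)^{2q+1})$. By Cramer's rule, we may take as coefficients of $Q$ the values at $\varphi(b)$ of elements of $A_{Cq^2}$. With norms taken at $\bD(b,\ell)$, put
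\[U(\ell)=\log\max\bigl(|Q\phi-P|,\ e^{-2q\ell}|Q|\bigr),\qquad V(\ell)=\log\max(|P|,|Q|).\]
Then $V'\ge-q$ everywhere, and $U'\le-2q$ for large $\ell$.

Outside the active intervals, $U$ is locally convex for $\ell>1$, since $\phi$ is analytic on the corresponding annuli. On a neighbourhood of $[2^i,2^{i+1}]$, the approximation \eqref{local} for the depth $2^i$ has error at most $e^{-2q\ell}$. It can therefore replace $\phi$ in the definition of $U$. There, $U$ becomes convex after adding the logarithm of the norm of a polynomial of degree at most $L^2d$. So, as $\ell$ decreases, $U'$ increases by at most $L^2d$ for each active interval. Hence $U'\le-3q/2$ for $\ell>\ell_1$.

By \eqref{upper}, $(U-V)(\ell_1)\le2C_1\ell_1$. Thus $U-V\le(C_1-q/4)\ell$ for $\ell\ge2\ell_1$. This implies $|P|\le e^{2C_1\ell}|Q|$, and then
\begin{equation}\label{pade}
|\phi-P/Q|\le e^{-q\ell/5}\quad\text{at }\bD(b,\ell),\qquad\ell\ge2\ell_1 .
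\end{equation}

Let $a\in S$ with $\ell=-\log|a-b|\ge2\ell_1$. Suppose that none of the $n$ denominators $Q$ vanishes on $|t-a|<e^{-\ell}$. Take $R$ from \eqref{local} and put $y'=\bD(a,L\ell)$. By \eqref{pade} and (F2), each component of $R$ differs from its $P/Q$ by at most $e^{(L^3d-q/5)\ell}\le1$ at $y'$. The maximum principle for $P/Q$ then gives $|\varphi|_{y'}\le e^{2C_1\ell}$. This contradicts Lemma~\ref{singular}, since $c_1L>2C_1$.

Consequently one denominator $Q$ has zeros whose values of $-\log|t-b|$ lie in at least $(N-1)/n$ distinct dyadic intervals. Among these values select $N'\ge N/(C\log q)$, with $N'\le q$, whose successive ratios are at least $2q$. For each selected value $\ell$, the Newton polygon gives two coefficients of $Q$ whose ratio has absolute value $e^{i\ell}$, with $1\le i\le q$. The numbers $i\ell$ at least double at each step, so their subset sums are distinct.

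Choosing one coefficient from each pair, we get $2^{N'}$ products with distinct non-zero absolute values. They are linearly independent over $\bQ$. Hence $2^{N'}\le\dim A_{Cq^3}$, and $N\le C(\log W)^2$. This is impossible for a large admissible pair, because $N\ge W/(Cd)$ and $W\ge d^{1+\varepsilon}$.

So $S$ is finite in every disc. On a punctured disc about a point of $S$, the vector $\varphi$ is analytic, and by \eqref{upper} it has at most a pole. On any disc, multiply $\varphi$ by a polynomial which cancels these poles. The first argument in the proof of Lemma~\ref{singular} shows that the product is analytic.
\end{proof}

\subsection{Poles near the unit circle}

\begin{prop}\label{finite}
The vector $\varphi$ has finitely many poles in $|t|<1$.
\end{prop}

\begin{proof}
Norms are now taken on the circle $|t|=\varrho$, and ``eventually'' means for all $\varrho<1$ close to $1$. Let $\cK_1=\bQ(\varphi)$ and $\cL=\bF_0(t,\varphi)$. These are differential fields of meromorphic functions. Their elements are limits of elements of $\bF_0(t)$ on each circle. So a non-zero $g\in\cL$ has a dominant monomial with coefficient in $\bF_0$ whenever $\log\varrho$ is irrational, and on each linear piece $|g|=e^{-a}\varrho^\beta$ with $a,\beta\in\bZ$.

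Call $g$ \emph{steady} if $a$ and $\beta$ are eventually constant. A break at $\varrho$ requires $\varrho^{\beta-\beta'}\in e^{\bZ}$, so a function whose slopes are eventually bounded is steady. In particular all elements of $\cK_1^\times$ are steady. If a steady $g$ satisfies $|g|<1$ for all irrational $\log\varrho$ near $0$, then eventually $|g|\le\varrho$.

\emph{Step 1: every element of $\cL^\times$ is steady.} Let $g\in\cK_1^\times$ have final slope $\beta$. We claim that eventually $|tg'/g-\beta|<1$. If $\beta=0$, apply the last observation to $tg'/g$. If $\beta\ne0$, apply it to $g_1'-1$, where $g_1=\beta g/g'$. It shows that the reduction of $g_1$ is that of $t$ plus a constant. This constant is zero, since $g_1$ has slope $1$ on both sides of $\varrho$. The claim follows. So $g$ has a dominant monomial at every radius near $1$, and by continuity we may take it independent of $\varrho$.

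A non-zero element $g$ of the ring generated by $\bF_0[t]$ and $\cK_1$ satisfies a non-trivial equation $\sum a_ig^{(i)}=0$ with $a_i\in\cK_1$. Comparing dominant monomials shows that its slopes are eventually roots of a fixed non-zero polynomial $\sum\bar c_i\,\beta(\beta-1)\cdots(\beta-i+1)$. So $g$ is steady, and so are quotients of such elements. For every $g\in\cL^\times$ it follows that eventually
\begin{equation}\label{euler}
|tg'-\beta g|\le\varrho\,|g| .
\end{equation}
In particular the reduction of $g$ is eventually a monomial. The final value $a=a(g)$ is a valuation on $\cL$.

\emph{Step 2: an inequality for polar parts.} Let $g_-$ be the sum of the principal parts of $g$ on the circle $|t|=\varrho$, and put $\delta(g)=|g_-|\le|g|$. Let $\Lambda=\sum a_i(d/dt)^i$ have coefficients in $\cL$, and put $\|\Lambda\|=\max|a_i|\varrho^{-i}$. If $g_-\ne0$, its reduction has a pole away from $0$ and $\infty$. The reductions of the $a_i$ are eventually units at that pole. So the highest derivative which survives in the reduction of $\Lambda$ cannot be cancelled, and
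\begin{equation}\label{polar}
\delta(\Lambda g_-)=\|\Lambda\|\,\delta(g).
\end{equation}

Let $a(g)=0$, and let $F$ be a differential polynomial with coefficients in $k[[\pi]]$. Let $\Lambda$ be its linearization at $g$. The function $F(g-g_-)$ has no pole on the circle. So Taylor's formula and \eqref{polar} give, eventually,
\begin{equation}\label{newton}
\|\Lambda\|\,\delta(g)\le\max\bigl(\delta(F(g)),\ \varrho^{-C}\delta(g)^2\bigr),
\end{equation}
where $C$ depends on $g$ and $F$.

\emph{Step 3: the polar parts vanish.} We prove by induction on $j\ge0$ the following statement: for all $g\in\cL$ and all $i\ge0$, eventually
\begin{equation}\label{induction}
\delta(g)\le e^{-j}\varrho^i|g| .
\end{equation}
By \eqref{polar}, $\delta(tg'-\beta g)=\delta(g)$. Applying \eqref{euler} $i$ times gives the case $j=0$.

Assume the statement for $j$, and scale $g\ne0$ by a power of $\pi$ so that $a(g)=0$. The field $\cL$ has finite transcendence degree over $\bF_0$, so $g$ satisfies a differential equation over $k[[\pi]]$. Reducing it modulo $\pi$, we see that there is a non-zero differential polynomial $F$ over $k$ with $a(F(g))>0$, where $a(0)=\infty$. Take $F$ of least total degree. One of its partial derivatives has valuation $0$ at $g$, so $\|\Lambda\|\ge\varrho^C$. By the case $j=0$, the quadratic term in \eqref{newton} is smaller than the left side unless $\delta(g)=0$. Hence $\delta(g)\le\varrho^{-C}\delta(F(g))$. The induction hypothesis for $F(g)$ now gives \eqref{induction} for $j+1$.

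Finally, take a non-zero $F$ over $k[[\pi]]$ of least degree with $F(g)=0$. Then $\|\Lambda\|$ is eventually bounded below. By \eqref{newton}, $\delta(g)$ is either zero or at least a fixed positive constant. By \eqref{induction} it is eventually zero. Applied to the components of $\varphi$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flow}]
Let $v\in\cV$. By Proposition~\ref{finite} and \eqref{upper}, there is $Q_v\in\bF[t]$ with $Q_v(0)=1$ such that $Q_v\varphi$ has bounded coefficients. Fix $i$, and let $\cM$ be the module generated by a basis of $A_d$ and by its products with $f_i\tr t$. Multiplication by $Q_v$ does not change leading coefficients. Doing this for every $v$, we find $G_W(\cM)\subset A_{d+C}$, with $C$ independent of $d$ and $W$.

If the $2\dim A_d$ generators were independent over $\bQ[[t]]$, some maximal minor of their coordinates in a $\bQ$-basis of $A$ would be non-zero. We would then have $\mu_W(\cM)=2\dim A_d$ for large $W$. But $2\dim A_d>\dim A_{d+C}$ for large $d$. So there is a relation $Qf_i\tr t=P$ with $P,Q\in A_d\otimes\bQ[[t]]$ and $Q\ne0$.
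\end{proof}

\section{Proof of the main theorem}\label{s6}

We return to the notation of the introduction, and assume $m\ge1$.

\subsection{Arbitrary local parameters}

Let $\cK$ be the field described in (a). It lies in the fraction field of $\cR$. Since $d/dx=(dx/dt_j)^{-1}d/dt_j$, Lemma~\ref{stable} shows that it satisfies the assumptions of Section~\ref{s3} with $\partial=0$. If $\Sigma>\frac s{s-1}\rho$, then $\Sigma>\frac\kappa{\kappa-1}\rho$ for some $\kappa\in(1,s)$. This contradicts Corollary~\ref{easy}, and proves (a).

\subsection{A common derivation}

We use three published results.
\begin{itemize}
\item \emph{Strongly normal extensions} (\cite{BB}; see also \cite[Chapter VI]{Ko}). Let $\mathcal F$ be a differential field with constants $\overline\bQ$, finitely generated as a field over $\overline\bQ$. Suppose that the fraction field of $\mathcal F\otimes_{\overline\bQ}\mathcal F$ is generated over $\mathcal F\otimes1$ by constants. Then $\mathcal F$ is the function field of a connected algebraic group, and the derivation is an invariant vector field.
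\item \emph{Lang's theorem} \cite[Chapter 3]{W79}. Let $G$ be a commutative algebraic group over $\overline\bQ$ and let $\xi\in\operatorname{Lie}G$ be defined over $\overline\bQ$. If $\exp(\bC\xi)$ has a Zariski closure of dimension at least $2$, then $\exp(u\xi)\notin G(\overline\bQ)$ for all $u\in\bC^\times$.
\item \emph{Non-Archimedean hyperbolicity} \cite{Che}. Every analytic map from the affine line over $\bC_p$ to a semi-abelian variety is constant.
\end{itemize}

Assume the hypothesis of (b), and suppose $\Sigma>\rho$. Add the zeros and poles of $\omega$ to $T$. Let $\cK$ be generated over $\bQ$ by the coordinates of $\Theta$ and their derivatives under $\partial g=dg/\omega$. Section~\ref{s3} applies by Lemma~\ref{stable}. By Corollary~\ref{easy}, $\cK$ has finite transcendence degree. Being finitely generated as a differential field, it is finitely generated as a field. By Corollary~\ref{sparse} it is sparse, so Theorem~\ref{flow} applies.

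Let $\mathcal F=\overline\bQ\cK$, a field of meromorphic functions. Its constants are $\overline\bQ$, because its expansions at $w_1$ have algebraic coefficients. Let $\partial$ act on $\mathcal F((t))$ coefficientwise. The map $g\otimes g_1\mapsto g\cdot g_1\tr t$ is a differential homomorphism on $\mathcal F\otimes_{\overline\bQ}\mathcal F$, and it is injective by the Wronskian criterion. By Theorem~\ref{flow}, its image lies in $\mathcal F\cdot\bQ((t))$, which is generated over $\mathcal F$ by constants. The same is then true of every intermediate differential field \cite[Chapter II, \S1]{Ko}.

Thus $\mathcal F=\overline\bQ(G)$ for a connected algebraic group $G$ with $\dim G\ge2$, and $\partial$ is given by some $\xi\in\operatorname{Lie}G$. No proper algebraic subgroup has $\xi$ in its Lie algebra, since the functions on the quotient would be constants. So $G$ is commutative and the one-parameter subgroup of $\xi$ is Zariski dense.

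The functions of $\mathcal F$ define a meromorphic map $\vartheta$ from $M_0$ to $G$. Locally,
\begin{equation}\label{exp}
\vartheta(z)=\vartheta(z_0)+\exp\Bigl(\xi\int_{z_0}^z\omega\Bigr).
\end{equation}
So $\vartheta$ is holomorphic on $M_0$. Each $\vartheta(w_j)$ is algebraic, since the functions of $\mathcal F$ regular at $w_j$ have algebraic values there.

\emph{The complex case.} Formula \eqref{exp} holds along every path. By Lang's theorem, the integral of $\omega$ vanishes along every path in $M_0$ from $w_1$ to any $w_j$, loops included. So $\omega=du$, where $u$ is a rational function vanishing at all the $w_j$. The expansion of $u$ at $w_j$ is $t_j$. The field $\cK(u)$ therefore satisfies the assumptions of Section~\ref{s3}, which contradicts Corollary~\ref{easy}.

\emph{The $p$-adic case.} Let $\tau\in T$, with local parameter $u$. Suppose that $\omega$ has a pole of order $q\ge2$ at $\tau$. For a small fixed $c>0$, its primitive maps the disc $|u-u_0|\le c|u_0|$ isomorphically onto a disc of radius proportional to $|u_0|^{1-q}$. Let $u_0\to0$. By \eqref{exp}, $t\mapsto\exp(t\xi)$ extends meromorphically to the affine line, and the group law makes the extension analytic. Its image in the semi-abelian quotient of $G$ is constant. So $G$ is a vector group, which by density has dimension $1$, a contradiction.

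Thus $\omega$ has at most simple poles. If it is regular at $\tau$, then $\vartheta$ extends to $\tau$ by \eqref{exp}. Otherwise choose $u$ with $\omega=c\,du/u$. The map $\vartheta(u^2)-2\vartheta(u)$ has zero differential on a punctured disc, so it is constant. Hence, for generators $g_i$ of $\mathcal F$, each $g_i(u^2)$ is a rational function of the $g_l(u)$.

Let $\mathsf T(x)$ be the sum of the Nevanlinna characteristics of the $g_i$ on the annulus $e^{-x}\le|u|\le e^{-x_0}$. The last assertion gives $\mathsf T(2x)\le C(\mathsf T(x)+x)$, so $\mathsf T(x)=O(x^C)$. Now let $z$ be a rational function whose set of poles is $T$, and let $g\in\mathcal F$. Form the product $h=\prod(1-z/z(w))$ over the poles $w$ of $g$, counted with multiplicity, using the factor $z$ when $z(w)=0$. By the bound on $\mathsf T$, both $h$ and $hg$ are holomorphic of order zero. So $\Theta$ has order zero, and (a) gives $\Sigma\le0$, which is absurd. This proves (b).

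\subsection{Cases of equality}

For (a) we use a variant, defined over $\bQ$, of the example at the end of \cite[Section 3]{H}. Take a Galois extension of $\bQ$ of degree $s$, with a normal basis $\theta_1,\dots,\theta_s$ of algebraic integers. Put $f=\sum e^{\theta_iz}$ and $\Theta=(f,f',\dots,f^{(s-1)})$. This curve has order $1$. Its coordinates are algebraically independent and generate a field stable under $d/df$, so $r=s$.

Since $f'(0)\ne0$, we may use the parameter $t=f-s$ at $w_1=0$. The ring $\mathcal A=\bZ[f,\dots,f^{(s-1)},1/f']$ is stable under $\delta=d/dt$. For almost all totally split primes $p$, the minimal polynomial of $\theta_1$ divides $X^p-X$ modulo $p$. So $(d/dz)^p\equiv d/dz$ on $\mathcal A/p\mathcal A$. By Hochschild's formula, $\delta^p$ is then a multiple of $\delta$ modulo $p$. It kills $t$, and so $\delta^p\mathcal A\subset p\mathcal A$. These primes have density $1/s$. By Lemma~\ref{examples} the type over $\bQ$ is $1-1/s$, and $\Sigma=\frac s{s-1}\rho$. The germ is also $(1-1/s)$-arithmetic, by \cite[Proposition 3.6 and Lemma 3.7]{H}.

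For (b) we use a Newton series, as in the classical constructions of functions with integral derivatives (cf.\ \cite{St}). Put $\rho=\Sigma$, $w_j=j$, $t_j=z-j$ and $\beta_j=e_j/(\alpha_jd_j\rho)$. List the pairs $(j,n)$ as $(j_k,n_k)_{k\ge0}$ by increasing $n/\beta_j$, so that $n_k=\beta_{j_k}k+O(1)$. We look for a function
\[f(z)=\sum_{k\ge0}b_k\prod_{i<k}(z-j_i),\]
with real $b_k$ if the fields are real. For $(j,n)=(j_k,n_k)$, the coefficient of $t_j^n$ in $f$ is a non-zero integer multiple of $b_k$, plus terms involving only the earlier $b_i$.

Let $q=\lfloor\alpha_jn\rfloor!$. By Dirichlet's unit theorem, every product of intervals and discs in $K_j\otimes\bR$ of sufficiently large volume contains an integer of $K_j$. So we can choose $b_k$ with $0<|b_k|\le Cq^{-d_j/e_j}$ such that this coefficient lies in $q^{-1}\mathcal O_{K_j}$ and has absolute value at most $1$ at the other Archimedean places. Then $|b_k|\le C^{k+1}k^{-k/\rho}$, so $f$ is entire of order at most $\rho$. It is not a polynomial, since no $b_k$ vanishes. At $w_j$ we have $\lambda_\sigma(n)\le\alpha_j\frac{\log p}{p-1}$ for $p\le\alpha_jn$, and $\lambda_\sigma(n)=0$ for larger finite $p$. The Archimedean terms are bounded, so the type is $\alpha_j$. Thus $\Theta=(z,f)$ gives equality, and the theorem is proved.\qed

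\begin{remark}
Two questions remain open. We have not proved (a) under the sole assumption of $\alpha_j$-arithmeticity, because we do not know that this condition passes to derivatives. Nor do we know whether $\alpha_j$-analytic germs always satisfy $\Sigma\le\rho$ when the parameters $t_j$ are unrelated. By (a), a counterexample would have finite $s$, and so would satisfy an algebraic differential equation.
\end{remark}

\end{document}
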